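# Smoothness is equivalent to the existence of linear filtrations on unipotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an affine algebraic group scheme over a field of positive characteristic. We prove that every split unipotent $G$-group has a central filtration by $G$-modules if and only if $G$ is smooth. This removes the connectedness and rationality hypotheses from theorems of Stewart and McNinch, and answers their question about disconnected groups. For arbitrary $G$, we show that a given action has such a filtration exactly when its generic twist is split. We also extend Stewart's restriction theorem for non-abelian $H^1$ to all fields, all parabolic subgroup schemes and all unipotent group schemes.

## 1. Introduction

Throughout, $k$ is an arbitrary field of characteristic $p>0$, with separable closure $k_s$ and algebraic closure $\bar k$. (In characteristic zero the exponential map settles the filtration problem.)

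A *group* is an affine group scheme of finite type, not necessarily smooth or connected. Subgroups are closed subgroup schemes. A *$G$-group* is a group on which $G$ acts by automorphisms. A *vector group* is a group isomorphic to some $\mathbf G_a^n$. A finite-dimensional $G$-module is in particular a vector group with a $G$-action, but not every action on a vector group is linear. A unipotent group is *split* if it is an iterated extension of copies of $\mathbf G_a$. Over a perfect field this just means smooth and connected.

A *linear filtration* of a $G$-group $U$ is a chain of $G$-stable subgroups
$$U=U_0\supseteq U_1\supseteq\dots\supseteq U_r=1$$
such that $U_{i+1}$ is normal in $U_i$ and $U_i/U_{i+1}$ is isomorphic, as a $G$-group, to a $G$-module. It is *central* if each $U_i$ is normal in $U$ and $U_i/U_{i+1}$ is central in $U/U_{i+1}$. Only split unipotent groups can have linear filtrations.

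### Previous results

Stewart [St, Theorem 3.3.5] proved that every split unipotent $G$-group has a central linear filtration when $k$ is algebraically closed and $G$ is smooth and **connected**.

McNinch [Mc] independently obtained linear filtrations over any field, for $G$ smooth and **connected** with its **geometric unipotent radical defined over $k$**. Under the same hypotheses he showed that an action on a vector group is linear if its Lie algebra is a simple module.

These are the strongest general results I know. The disconnected case, even for finite $G$, is recorded as open in [St, footnote 1], following [Mc, Question E]. McNinch's hypothesis on the radical also excludes every pseudo-reductive group that is not reductive.

### New results

**Theorem A.** *For a group $G$ over $k$, the following are equivalent.*

1. *$G$ is smooth.*
2. *Every split unipotent $G$-group has a central linear filtration whose quotients are simple $G$-modules.*
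3. *Every vector group with a $G$-action has a linear filtration.*

So both earlier hypotheses can be dropped, and the class of groups $G$ cannot be enlarged any further.

The next theorem decides the question for each individual action of an arbitrary $G$. If $E$ is a $G$-torsor over a field $K\supseteq k$, write ${}^EU$ for the $K$-group obtained by twisting $U$ by $E$ (see §4). Write $U_{\rm split}$ for the largest split subgroup of a smooth connected unipotent group $U$.

Call $E$ *admissible* if it is the generic fibre of a $G$-torsor $X\to Y$ of affine $k$-schemes of finite type, with $X$ smooth and $Y$ integral. There are two basic examples.

- The usual *generic torsor*: embed $G$ in $\mathrm{GL}_n$, let $Y$ be a nonempty affine open subset of $G\backslash \mathrm{GL}_n$, and let $X\subseteq\mathrm{GL}_n$ be its preimage.
- The trivial torsor over $k$, when $G$ is smooth.

**Theorem B.** *Let $G$ be any group and $U$ a smooth connected unipotent $G$-group.*

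*(i) There is a largest $G$-stable subgroup $U_{\rm lin}\subseteq U$ having a linear filtration. It is normal in $U$, and for every admissible torsor $E$,*
$${}^E(U_{\rm lin})=({}^EU)_{\rm split}.$$
*In particular, $U_{\rm lin}=U_{\rm split}$ if $G$ is smooth.*

*(ii) The following are equivalent.*

- *(a) $U$ has a central linear filtration with simple quotients.*
- *(b) $U$ has a linear filtration.*
- *(c) ${}^EU$ is split for every $G$-torsor $E$ over every extension field of $k$.*
- *(d) ${}^EU$ is split for some admissible torsor $E$.*
- *(e) There is a dominant $G$-equivariant morphism of varieties from a finite-dimensional $G$-module to $U$.*

Stewart's main application of his filtration was a non-abelian version of a theorem of Cline, Parshall, Scott and van der Kallen [CPSK]. It says that $H^1(G,Q)\to H^1(P,Q)$ is bijective when $k=\bar k$, $G$ is connected reductive, $P$ is a smooth parabolic subgroup, and $Q$ is smooth and unipotent [St, Theorem 3.5.2]. We strengthen this as well.

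Let $Z^1(G,Q)$ be the set of morphisms $c:G\to Q$ satisfying $c(gh)=c(g)\,(g\cdot c(h))$. Let $H^1(G,Q)$ be its quotient by the usual action of $Q(k)$.

**Theorem C.** *For a subgroup $H$ of a group $G$, the following are equivalent.*

- *(a) $H^0(G/H,\mathcal O)=k$ and $H^1(G/H,\mathcal O)=0$.*
- *(b) For every extension $1\to Q\to\widetilde G\to G\to1$ with $Q$ unipotent, every homomorphism $H\to\widetilde G$ lifting the inclusion extends uniquely to a homomorphic section $G\to\widetilde G$.*
- *(c) For every unipotent $G$-group $Q$, restriction $Z^1(G,Q)\to Z^1(H,Q)$ is bijective.*

*These conditions imply that $H^1(G,Q)\to H^1(H,Q)$ is bijective. They hold whenever $G$ is smooth and connected and $G/H$ is proper.*

Here $G$ need not be reductive, and neither $H$ nor $Q$ need be smooth.

### Method

Like McNinch, we study the $G$-module of additive functions on a vector group. The new point is to filter it by a $G$-invariant degree. For smooth $G$, the degree of $m$ is the degree in $v$ of the function $(g,v)\mapsto m(g\cdot v)$. Smoothness ensures that Frobenius preserves linear independence of leading forms, and this produces coordinates in which the filtration is visible. No structure theory of $G$ is needed.

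Arguments with leading forms of $p$-polynomials go back to Rosenlicht and Tits; see [CGP, Appendix B]. The comparison of (c) and (e) in Theorem B is modelled on the relation between versality and twisting in [DR].

## 2. Parametrisations

We use the following standard facts. A smooth connected unipotent group is *wound* if every morphism from $\mathbf A^1$ to it is constant.

**(F1)** A split unipotent group is isomorphic, as a scheme, to an affine space [Sp, 14.2.7]. Quotients and extensions of split unipotent groups are split.

**(F2)** A smooth connected unipotent group $U$ has a split normal subgroup $U_{\rm split}$ that contains every split subgroup, with $U/U_{\rm split}$ wound. Its formation commutes with separable field extensions [CGP, B.3.4]. Hence every morphism from $\mathbf A^d$ to a wound group is constant: pass to $k_s$ and restrict to lines through the origin.

**(F3)** A split commutative unipotent group killed by $p$ is a vector group [CGP, B.2.5].

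**(F4)** Over $\bar k$, take finitely many morphisms from irreducible varieties to an algebraic group, each with $1$ in its image. The subgroup generated by the images is closed and connected. It is a finite product of these images and their inverses [Bo, 2.2].

**Definition.** A *$G$-family* in a $G$-group $U$ is a $G$-equivariant morphism
$$\varphi:X\times\mathbf A^d\to U\qquad\text{with}\qquad\varphi(x,0)=1,$$
where $X$ is a nonempty smooth affine $G$-scheme of finite type and $G$ acts trivially on $\mathbf A^d$. It is a *parametrisation* of $U$ if the comorphism $\varphi^*:k[U]\to k[X][t_1,\dots,t_d]$ is injective.

Composing a parametrisation with a $G$-equivariant quotient map gives a parametrisation of the quotient.

**Lemma 1.** *Let $f:T=X\times\mathbf A^d\to U$ be a $G$-family. Then $f$ factors through a smooth connected $G$-stable subgroup $\langle f\rangle$ whose group of $\bar k$-points is generated by $f(T(\bar k))$. This subgroup has a parametrisation whose source is a power of $T$.*

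*Proof.* Define
$$f_n:T^{2n}\to U,\qquad (y_1,\dots,y_{2n})\mapsto f(y_1)f(y_2)^{-1}\cdots f(y_{2n-1})f(y_{2n})^{-1}.$$
This is a $G$-family for the diagonal action. Let $Z_n\subseteq U$ be the closed subscheme defined by $\ker f_n^*$. This ideal is a $G$-submodule, so $Z_n$ is $G$-stable. Since $k[Z_n]$ embeds in $k[T^{2n}]$, the scheme $Z_n$ is geometrically reduced, and $Z_n(\bar k)$ is the closure of $f_n(T^{2n}(\bar k))$.

The image under $f$ of each irreducible component of $T_{\bar k}$ contains $1$. By (F4), for large $n$ the set $f_n(T^{2n}(\bar k))$ is the subgroup generated by $f(T(\bar k))$, and it is closed and connected. A geometrically reduced closed subscheme whose $\bar k$-points form a subgroup is a smooth subgroup.

Put $\langle f\rangle=Z_n$. It is parametrised by $f_n$, and $f$ factors through it because $T$ is geometrically reduced. ∎

**Lemma 2.** *A unipotent $G$-group $U$ with a parametrisation $\varphi:X\times\mathbf A^d\to U$ is split.*

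*Proof.* Since $\varphi^*$ is injective, $U=\langle\varphi\rangle$ is smooth and connected. Let $\bar\varphi$ be the induced parametrisation of $U/U_{\rm split}$. By (F2), $\bar\varphi(x,-)$ is constant with value $1$ for each $x\in X(k_s)$. As $X$ is smooth, these points are schematically dense in $X_{k_s}$, so $\bar\varphi$ is constant. Since $\bar\varphi^*$ is injective, $U/U_{\rm split}=1$. ∎

## 3. Construction of the filtration

**Proposition 3.** *Let $V$ be a vector group with a $G$-action. If $V$ has a parametrisation, then it has a linear filtration.*

*Proof.* Let
$$M=\{m\in k[V]:\Delta m=m\otimes1+1\otimes m\}$$
be the space of additive functions. It is a $G$-submodule of $k[V]$, closed under $p$-th powers. If $x_1,\dots,x_r$ are coordinates identifying $V$ with $\mathbf G_a^r$, then the functions $x_i^{p^j}$, for $j\ge0$, form a basis of $M$.

*Step 1: an invariant degree.* Use the parametrisation $\varphi:X\times\mathbf A^d\to V$ to regard $k[V]$ as a $G$-stable subalgebra of
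$$B=k[X][t_1,\dots,t_d]=\bigoplus_{n\ge0}B_n,$$
graded by total degree in the $t_i$. Each $B_n$ is a $G$-submodule. Hence so is
$$M_n=M\cap(B_0\oplus\dots\oplus B_n).$$
Since $\varphi(x,0)=0$, we have $M_0=0$. For $n\geq1$, let $\lambda_n:M_n\to B_n$ take the component of degree $n$. Its kernel is $M_{n-1}$.

We need one property of $B$.

> $(*)$ If $b_1,\dots,b_s\in B$ are linearly independent over $k$, then so are $b_1^p,\dots,b_s^p$.

Indeed, suppose $\sum c_ib_i^p=0$. Then $\sum c_i^{1/p}\otimes b_i\in\bar k\otimes_kB$ has $p$-th power zero. This ring is reduced because $X$ is smooth, so all $c_i$ vanish.

*Step 2: adapted coordinates.* We construct subsets $S_n\subseteq M_n$, for $n\ge1$, such that $\lambda_n$ maps the family
$$\mathcal B_n=\big(e^{p^j}\ :\ e\in S_m,\ j\ge0,\ mp^j=n\big)$$
to a basis of $\lambda_n(M_n)$.

Suppose $S_m$ has been chosen for all $m<n$. The members of $\mathcal B_n$ with $j\ge1$ are then already determined. If $p\nmid n$ there are none. If $p\mid n$ they are the $p$-th powers of the members $b$ of $\mathcal B_{n/p}$, and
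$$\lambda_n(b^p)=\lambda_{n/p}(b)^p.$$
By induction and $(*)$, these leading forms are linearly independent. Extend them to a basis of $\lambda_n(M_n)$, and let $S_n$ consist of one lift to $M_n$ of each new basis vector. This completes the construction.

It follows that $\mathcal B_1,\dots,\mathcal B_n$ together form a basis of $M_n$. Put $S=\bigcup_nS_n$. Then the elements $e^{p^j}$, for $e\in S$ and $j\ge0$, form a basis of $M$.

Let $D$ be the $k$-span of the $p$-th powers of elements of $M$. It is spanned by the $e^{p^j}$ with $j\ge1$, and also by the $x_i^{p^j}$ with $j\ge1$. Hence $|S|=\dim M/D=r$.

Each $x_i$ is a polynomial in the elements of $S$. So the homomorphism $V\to\mathbf G_a^r$ whose components are the elements of $S$ is a closed immersion. By dimension it is an isomorphism. Thus $S$ is a system of additive coordinates on $V$.

*Step 3: the filtration.* Let $V_n$ be the coordinate subgroup on which $S_1\cup\dots\cup S_n$ vanishes. Its ideal is generated by $M_n$, so it is $G$-stable. We have $V_0=V$, and $V_n=0$ for large $n$.

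Let $N_n$ be the image of $M_n$ under restriction $k[V]\to k[V_{n-1}]$. It is a $G$-submodule. Every member of $\mathcal B_1,\dots,\mathcal B_n$ outside $S_n$ is a power of an element of some $S_m$ with $m<n$, and so restricts to zero. Therefore the restrictions of the elements of $S_n$ form a basis of $N_n$.

The inclusion $N_n\subseteq k[V_{n-1}]$ defines a $G$-equivariant homomorphism
$$V_{n-1}\to\operatorname{Spec}\operatorname{Sym}(N_n)=N_n^*$$
to the dual $G$-module. This homomorphism is the projection onto the coordinates $S_n$, so it is a quotient map with kernel $V_n$. Hence $V_{n-1}/V_n\cong N_n^*$ as $G$-groups. ∎

**Proposition 4.** *A unipotent $G$-group $U$ with a parametrisation $\varphi$ has a central linear filtration with simple quotients.*

*Proof.* We construct smooth $G$-stable normal subgroups $U^{(i)}$ of $U$, each with a parametrisation $\psi_i$. Start with $U^{(1)}=U$ and $\psi_1=\varphi$. Given $\psi_i$, consider the $G$-family
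$$f(y,z,z')=[\varphi(y),\psi_i(z)]\,\psi_i(z')^p,$$
and put $U^{(i+1)}=\langle f\rangle$. Lemma 1 supplies $\psi_{i+1}$.

Both $\varphi$ and $\psi_i$ take the value $1$. So $U^{(i+1)}(\bar k)$ is generated by the elements $[\varphi(y),\psi_i(z)]$ and $\psi_i(z)^p$. These two maps are dominant onto $U$ and $U^{(i)}$ respectively, and $U^{(i+1)}$ is closed. It follows that $U^{(i+1)}(\bar k)$ is generated by all $[u,v]$ and $v^p$ with $u\in U(\bar k)$ and $v\in U^{(i)}(\bar k)$.

All the groups involved are smooth. We conclude that $U^{(i+1)}$ is normal in $U$ and contained in $U^{(i)}$, and that $U^{(i)}/U^{(i+1)}$ is killed by $p$ and central in $U/U^{(i+1)}$.

Embed $U$ in $1+J$, where $J$ is the algebra of strictly upper triangular matrices of some size. By induction $U^{(i)}\subseteq1+J^i$, so the series terminates.

Each $U^{(i)}/U^{(i+1)}$ has a parametrisation. By Lemma 2 and (F3) it is a vector group, and by Proposition 3 it has a linear filtration. Refine this filtration using composition series of the modules that occur, and pull it back to $U^{(i)}$. A refinement of a central series is central, so we obtain the required filtration of $U$. ∎

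**Proof of Theorem A, (1)⇒(2)⇒(3).** Let $G$ be smooth and $U$ split. By (F1) there is an isomorphism of schemes $\iota:\mathbf A^d\to U$ with $\iota(0)=1$. Let $G$ act on $X=G$ by left translation. Then
$$\varphi:G\times\mathbf A^d\to U,\qquad\varphi(g,t)=g\cdot\iota(t)$$
is a $G$-family. It is a parametrisation because $\varphi(1,-)=\iota$. Proposition 4 gives (2), and (2) trivially implies (3). ∎

**Corollary 5.** *Let $G$ be any smooth group.*

1. *If $U$ is a split unipotent $G$-group, the simple quotients in Theorem A are the composition factors of $\operatorname{Lie}U$. In particular, if $\operatorname{Lie}U$ is simple, then $U\cong\operatorname{Lie}U$ as a $G$-group.*
2. *Every split unipotent normal subgroup $U$ of $G$ has a filtration by normal subgroups of $G$ whose quotients are simple $G/U$-modules.*

*Proof.* For (1), the terms of a linear filtration are smooth, so $\operatorname{Lie}U_i/\operatorname{Lie}U_{i+1}\cong\operatorname{Lie}(U_i/U_{i+1})$. The Lie algebra of a $G$-module is that same module. For (2), apply the theorem to the conjugation action. The group $U$ acts trivially on the quotients because the filtration is central. ∎

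## 4. Twists and the proof of Theorem B

Torsors are left torsors for the fppf topology. Let $E$ be a $G$-torsor over a field $K\supseteq k$, and let $Z$ be an affine $G$-scheme. The twist ${}^EZ=G\backslash(E\times_kZ)$ is an affine $K$-scheme. By descent, for every $K$-scheme $T$,
$$({}^EZ)(T)=\{G\text{-equivariant }k\text{-morphisms }E\times_KT\to Z\}.\tag{1}$$

A point of $E(\bar K)$ identifies $({}^EZ)_{\bar K}$ with $Z_{\bar K}$, functorially in $Z$. So twisting preserves smoothness, connectedness and unipotence of groups, as well as exact sequences and dominant morphisms. It also preserves and reflects inclusions and normality of $G$-stable subgroups.

The twist of a $G$-module is a $K$-vector space, by descent for modules. Hence:
$$\text{if }U\text{ has a linear filtration, then every twist }{}^EU\text{ is split.}\tag{2}$$

**Proof of Theorem B(i).** Let $E$ be the generic fibre of $X\to Y$, as in the definition of admissibility. Put $K=k(Y)$ and $S=({}^EU)_{\rm split}$. Choose an isomorphism of $K$-schemes $\mathbf A^d_K\to S$ taking $0$ to $1$. By (1), its composite with the inclusion into ${}^EU$ corresponds to an equivariant morphism
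$$\varphi_E:E\times\mathbf A^d\to U,\qquad\varphi_E(e,0)=1.$$

Since $X\to Y$ is flat and $Y$ is integral, $\mathcal O(E)$ is the directed union of the $G$-stable subalgebras $k[X][1/a]$, for $0\ne a\in k[Y]$. The algebra $k[U]$ is finitely generated. So after shrinking $Y$ we may assume that $\varphi_E^*$ takes values in $k[X][t_1,\dots,t_d]$.

Then $\varphi_E$ extends to a morphism $\varphi:X\times\mathbf A^d\to U$. Equivariance and the identity $\varphi(x,0)=1$ follow from the injectivity of $k[X]\to\mathcal O(E)$. Thus $\varphi$ is a $G$-family.

Put $U'=\langle\varphi\rangle$. Since $\varphi_E$ factors through $U'$, we have $S\subseteq{}^EU'$. By Lemma 1 and Proposition 4, $U'$ has a central linear filtration with simple quotients. By (2), ${}^EU'$ is split, so ${}^EU'=S$. In particular, $U'$ is normal in $U$.

Now let $U''\subseteq U$ be any $G$-stable subgroup with a linear filtration. By (2), ${}^EU''\subseteq S={}^EU'$, so $U''\subseteq U'$. Thus $U'$ is the largest such subgroup, and it does not depend on $E$. The assertion for smooth $G$ follows by taking the trivial torsor. ∎

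**Proof of Theorem B(ii).** The implications (a)⇒(b) and (c)⇒(d) are clear, and (b)⇒(c) is (2). If (d) holds, then $U'=U$ in the proof above, which gives (a).

(e)⇒(c). Twisting gives a dominant morphism from an affine space over $K$ to ${}^EU$. Its composite with the map to the wound quotient ${}^EU/({}^EU)_{\rm split}$ is dominant, and is constant by (F2). So that quotient is trivial.

(c)⇒(e). Run the proof of (i) with the generic torsor, so that $X$ is open in the $G$-module of $n\times n$ matrices. We get $U=\langle\varphi\rangle$. By Lemma 1 there is a parametrisation $\psi:X'\times\mathbf A^m\to U$ in which $X'$ is a nonempty $G$-stable affine open subset of a $G$-module $W$. It remains to clear denominators equivariantly.

Choose finitely many generators $u_i$ of $k[U]$ that vanish at $1$, and write
$$\psi^*u_i=\sum_{|\alpha|\ge1}c_{i\alpha}t^\alpha,\qquad c_{i\alpha}\in k[X'].$$
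Let $C\subseteq k[X']$ be a finite-dimensional $G$-submodule containing all the $c_{i\alpha}$. The ideal
$$I=\{h\in k[W]:hC\subseteq k[W]\}$$
is nonzero. It is a $G$-submodule, being the kernel of the $G$-map $k[W]\to\operatorname{Hom}_k(C,k[X']/k[W])$.

Choose a nonzero finite-dimensional submodule $L\subseteq I$, and consider
$$X'\times L\times\mathbf A^m\to U,\qquad(x,h,t)\mapsto\psi(x,h(x)t).$$
This morphism is equivariant because the evaluation $h(x)$ is $G$-invariant. It is dominant because both $\psi$ and $(x,h,t)\mapsto(x,h(x)t)$ are dominant.

The pullback of $u_i$ is $\sum c_{i\alpha}(x)h(x)^{|\alpha|}t^\alpha$. Since $|\alpha|\ge1$ and $L\subseteq I$, this function is regular on $W\times L\times\mathbf A^m$. So the morphism extends, equivariantly, to that $G$-module. ∎

## 5. Smoothness is necessary

Here are two small examples. The groups $\alpha_p$ and $\mu_p$ act on $\mathbf G_a$ by
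$$t\cdot x=x+tx^p\qquad\text{and}\qquad t\cdot x=tx+(t-1)x^p$$
respectively. Every automorphism of $\mathbf G_a$ over $k$ is a scalar, so neither action can be made linear. We now construct a counterexample for every non-smooth group.

**Proof of Theorem A, (3)⇒(1).** Suppose that $G$ is not smooth.

*Case 1: $G_{\rm red}$ is geometrically reduced.* Then $H=G_{\rm red}$ is a smooth subgroup different from $G$, not necessarily normal. The scheme $Z=G/H$ has a single geometric point, which is $k$-rational. Hence $Z=\operatorname{Spec}A$, where $A=k\oplus\mathfrak m$ is a finite local algebra with $\mathfrak m\ne0$.

For a $k$-algebra $R$, put
$$U(R)=(A\otimes R)^\times/R^\times\ \cong\ 1+\mathfrak m\otimes R.$$
The filtration by powers of $\mathfrak m$ shows that $U$ is a nontrivial commutative split unipotent group. The action of $G$ on $Z$ gives an action on $A$ by algebra automorphisms, and hence on $U$. Writing $\mathrm R$ for Weil restriction, we have an exact sequence of $G$-groups
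$$1\to\mathbf G_m\to \mathrm R_{A/k}\mathbf G_m\to U\to1,\tag{3}$$
with trivial action on $\mathbf G_m$.

Let $E$ be the generic torsor, over $K=k(G\backslash\mathrm{GL}_n)$. The map $(e,gH)\mapsto Hg^{-1}e$ identifies ${}^EZ$ with $H\backslash E$. This is the generic fibre of
$$H\backslash\mathrm{GL}_n\to G\backslash\mathrm{GL}_n,$$
so it is integral. It is also finite over $K$, being a twist of $Z$. Therefore the twist of the algebra $A$ is a *field* $K'$, and (3) twists to
$$1\to\mathbf G_m\to \mathrm R_{K'/K}\mathbf G_m\to{}^EU\to1.$$

Such a quotient is wound, by the following standard argument. Since $\operatorname{Pic}\mathbf A^1_K=0$, any morphism $\mathbf A^1_K\to{}^EU$ lifts to $\mathrm R_{K'/K}\mathbf G_m$. The lift is a unit of $K'[t]$, hence constant.

So ${}^EU$ is nontrivial and wound. By (2), $U$ has no linear filtration.

The images of the $p^i$-th power endomorphisms of $U$ form a finite $G$-stable filtration. Its quotients are vector groups, by (F1) and (F3). At least one of them has no linear filtration, so statement 3 of Theorem A fails.

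*Case 2: the general case.* Choose a finite extension $k'/k$ such that $(G_{k'})_{\rm red}$ is geometrically reduced. By Case 1 there is a vector group $V'$ over $k'$ with a $G_{k'}$-action and no linear filtration.

Put $V=\mathrm R_{k'/k}V'$, so that $V(R)=V'(R\otimes_kk')$. This is a vector group over $k$, on which $G$ acts through the maps $G(R)\to G(R\otimes_kk')$. For $k'$-algebras $R$, multiplication $R\otimes_kk'\to R$ defines a $G_{k'}$-equivariant homomorphism $V_{k'}\to V'$. It is surjective on $R$-points, as one sees in coordinates.

Suppose $V$ had a linear filtration. Then so would $V_{k'}$. By (2), every twist of $V_{k'}$ would be split, and hence so would every twist of its quotient $V'$. Theorem B over $k'$ would give $V'$ a linear filtration, a contradiction. ∎

## 6. Proof of Theorem C

Put $X=G/H$, with base point $x_0$.

**Lemma 6.** *Assume that $H^0(X,\mathcal O)=k$ and $H^1(X,\mathcal O)=0$. Let $Q$ be unipotent, let $P\to X$ be a $Q$-torsor, and let $y_0\in P(k)$ lie over $x_0$. Then there is a section $\sigma$ with $\sigma(x_0)=y_0$. For every $k$-algebra $R$, the group $Q(R)$ acts simply transitively on the sections of $P_R\to X_R$, and each section is determined by its value at $x_0$.*

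*Proof.* We have $\mathcal O(X_R)=R$, and $Q$ is affine, so $Q(X_R)=Q(R)$. Thus any two sections over $R$ differ by a unique element of $Q(R)$, and two sections that agree at $x_0$ are equal.

Only the existence of $\sigma$ remains. By the uniqueness just proved and faithfully flat descent, we may assume that $k=\bar k$.

Embedding $Q$ in a unitriangular group gives a central series whose quotients are subgroups $N\subseteq\mathbf G_a$. We claim that $H^1_{\rm fppf}(X,N)=0$ for each such $N$. For $N=\mathbf G_a$ this is the hypothesis. Otherwise $N$ is the kernel of a nonzero additive polynomial $\mathbf G_a\to\mathbf G_a$, which gives an exact sequence
$$k\to k\to H^1_{\rm fppf}(X,N)\to H^1(X,\mathcal O)=0.$$
The first map is surjective because $k=\bar k$. This proves the claim.

By induction along the series, every $Q$-torsor over $X$ is trivial. Translating a section by an element of $Q(k)$ gives $\sigma$. ∎

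**(a)⇒(b).** Let $\pi:\widetilde G\to G$ be the projection, and let $s:H\to\widetilde G$ be the given lift. Then $s$ is a closed immersion, and $\pi^{-1}(H)=Q\rtimes s(H)$. Since $Q$ is normal, left multiplication makes
$$P=\widetilde G/s(H)\to G/H=X$$
a $Q$-torsor. Let $y_0$ be the base point of $P$, and let $\sigma$ be the section given by Lemma 6.

The group $\widetilde G(R)$ acts on the sections of $P_R\to X_R$ by
$$(g\tau)(x)=g\,\tau(\pi(g)^{-1}x).$$
The stabiliser $\Sigma$ of $\sigma$ is an fppf subgroup sheaf of $\widetilde G$. Since $Q(R)$ acts simply transitively, $\widetilde G(R)=Q(R)\rtimes\Sigma(R)$ for every $R$. So $\pi:\Sigma\to G$ is an isomorphism of sheaves. Its inverse is a homomorphic section $s':G\to\widetilde G$.

For $h\in H(R)$, the section $s(h)\sigma$ takes the value $y_0$ at $x_0$, so it equals $\sigma$. Hence $s(H)\subseteq\Sigma$, and $s'$ extends $s$.

Let $s''$ be another homomorphic section extending $s$. Then $gH\mapsto s''(g)y_0$ is a section of $P\to X$, and it is fixed by $s''(G)$. It takes the value $y_0$ at $x_0$, so it equals $\sigma$. Hence $s''(G)\subseteq\Sigma$, and $s''=s'$.

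**(b)⇒(c).** Take $\widetilde G=Q\rtimes G$. Cocycles $c$ correspond to homomorphic lifts $g\mapsto(c(g),g)$.

**(c)⇒(a).** Let $V=k[G]$, with $G$ acting by right translation. It is a union of finite-dimensional $G$-modules, each of which is a unipotent $G$-group. So $Z^1(G,V)\to Z^1(H,V)$ is bijective.

The fibre powers $G\times H^n$ of the fppf cover $G\to X$ are affine, and the Čech complex of $\mathcal O$ for this cover is the Hochschild complex of $H$ with coefficients in $V$. Hence $H^i(H,V)=H^i(X,\mathcal O)$. The same formula with $H=G$ gives $V^G=k$ and $H^1(G,V)=0$.

Surjectivity on cocycles now gives $H^1(H,V)=0$. If $v\in V^H$, its coboundary on $G$ restricts to zero on $H$. By injectivity that coboundary is zero, so $v\in V^G=k$. This proves (a).

**The remaining assertions.** Restriction of cocycles is $Q(k)$-equivariant, so (c) gives a bijection on $H^1$.

Finally, suppose that $G$ is smooth and connected and that $X$ is proper. To verify (a) we may assume that $k=\bar k$. Then $X$ is a smooth connected projective variety, so $H^0(X,\mathcal O)=k$.

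A Borel subgroup $B$ of $G$ fixes a point of $X$, so there is an equivariant surjection $G/B\to X$. By the Bruhat decomposition, $B$ has a dense open orbit in $X$. By a theorem of Rosenlicht, every homogeneous variety under a split solvable group is a product of affine lines and punctured affine lines; see [Br, Theorem 1], which allows non-reduced stabilisers. So $X$ is rational.

The groups $H^i(-,\mathcal O)$ are birational invariants of smooth projective varieties over a perfect field [CR]. Therefore $H^1(X,\mathcal O)\cong H^1(\mathbf P^{\dim X},\mathcal O)=0$. ∎
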